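\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\LL{\mathcal L}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\C{\mathbb C}
\def\Pic{\operatorname{Pic}^0}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gdeg}{gdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Koll\'ar's positivity conjecture for hyperbolic varieties]
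{Koll\'ar's positivity conjecture for hyperbolic varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar conjectured that $\chi(\omega_X)>0$ for varieties of general type and maximal Albanese dimension, and Ein and Lazarsfeld found a counterexample. We prove that every counterexample contains, in each of its projective models mapping to the Albanese variety, a subvariety birational to an abelian variety. Hence the conjecture is true for hyperbolic varieties, in all dimensions and with arbitrary singularities. The proof rests on a lower bound for the Euler characteristic of perverse sheaves on ramified covers of abelian varieties. The same bound characterizes the hyperbolic varieties finite over an abelian variety, and gives a nonvanishing theorem for direct images of canonical bundles.
\end{abstract}

\maketitle

\section{Introduction}

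\subsection{Motivation: generic vanishing and a conjecture of Koll\'ar}\label{motivation}
Varieties are complex, projective and irreducible. If $X$ is singular, $\chi(\omega_X)$ stands for the Euler characteristic of the canonical bundle of a resolution. A morphism is called generically finite if it is generically finite onto its image.

Suppose that $X$ has a generically finite morphism $a:X\to A$ to an abelian variety. The generic vanishing theorem of Green and Lazarsfeld \cite{GL1} gives $\chi(\omega_X)\ge 0$. Strict positivity means that every twist of the canonical bundle by $\Pic A$ has a section. By the decomposition theorem of Chen and Jiang \cite{CJ}, it also means that the direct image of the canonical bundle has a nonzero M-regular summand, and such a summand is ample \cite{De}.

Koll\'ar conjectured that $\chi(\omega_X)>0$ whenever $X$ is of general type (\cite[17.9, 18.12.1]{Ko2}). The following is known.

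\noindent{\bf (i)} \emph{Images not fibered by tori.} Ein and Lazarsfeld proved that $\chi(\omega_X)>0$ if $a(X)$ is not fibered by tori (\cite[Theorem 3]{EL}). This settles the case of subvarieties of $A$, but says nothing when $a$ is surjective.

\noindent{\bf (ii)} \emph{Counterexamples.} They also constructed a threefold of general type with $\chi(\omega_X)=0$, covering a product of three elliptic curves (\cite[Example 1.13]{EL}).

\noindent{\bf (iii)} \emph{Few simple factors.} Chen, Debarre and Jiang proved the conjecture when $A$ has at most two simple factors, and classified the counterexamples of dimension three \cite{CDJ}. Chen and Jiang classified those whose Albanese variety has three simple factors \cite{CJ}.

One is left with the question of which strengthening of ``general type'' makes the conjecture true. A natural candidate is hyperbolicity, in the sense of Brody, or in Lang's sense that all subvarieties are of general type.\footnote{Gromov \cite{Gr} proved that $\chi(\omega_X)>0$ for \emph{K\"ahler} hyperbolic manifolds. That condition is much more restrictive: for example, it excludes all manifolds with abelian fundamental group.} To our knowledge the conjecture was open for hyperbolic varieties, and even for varieties with ample cotangent bundle. We prove it under a hypothesis weaker than all of these.

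\subsection{Subvarieties of abelian type}

\begin{introdefinition}
Let $a:X\to A$ be generically finite. A subvariety $F\subseteq X$ of positive dimension is \emph{of abelian type} if $a_{|F}$ is generically finite and $F$ is birational to an abelian variety. We allow $F=X$. We say that $X$ is \emph{$a$-hyperbolic} if it has no subvariety of abelian type.
\end{introdefinition}

\begin{theoremalpha}[Koll\'ar's conjecture for hyperbolic varieties]\label{A}
Let $a:X\to A$ be a generically finite morphism to an abelian variety. If $\chi(\omega_X)=0$, then $X$ contains a subvariety of abelian type. In particular $\chi(\omega_X)>0$ in each of the following cases:

\noindent (a) all subvarieties of $X$ are of general type;

\noindent (b) $X$ is Brody hyperbolic;

\noindent (c) $X$ is smooth, and has ample cotangent bundle or a hermitian metric of negative holomorphic sectional curvature.
\end{theoremalpha}

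There is no restriction on the dimension or the singularities of $X$, on the fibers of $a$, or on the simple factors of $A$. The hypothesis cannot be relaxed so as to allow finitely many subvarieties of abelian type: there is a threefold with $\chi(\omega_X)=0$ containing exactly twelve of them, all elliptic curves (Example \ref{twelve}). We do not decide whether the conjecture holds for all smooth varieties with ample canonical bundle, since these may contain abelian varieties.

\subsection{Relationship with perverse sheaves}
We deduce Theorem \ref{A} from a topological statement, which is better suited to induction. We call \emph{finite model} of $X$ the normalization $Y$ of $a(X)$ in the function field of $X$. It is birational to $X$ and finite over $A$. The rank $\rk P$ of a perverse sheaf $P$ on $Y$ is the rank of the local system it defines on a dense open set.

\begin{theoremalpha}[Euler characteristic and rank]\label{B}
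Let $X$ be $a$-hyperbolic, with finite model $Y$. Then every perverse sheaf $P$ on $Y$, with coefficients in any field, satisfies
\[
\chi(Y,P)\ge \rk P.
\]
\end{theoremalpha}

The inequality $\chi(Y,P)\ge 0$ needs no hyperbolicity, and is due to Franecki and Kapranov \cite{FK}. When $X$ is a subvariety of $A$, Theorem \ref{B} follows from their index formula and a result of Weissauer on Gauss maps \cite{We}. The simple perverse sheaves on $A$ with complex coefficients and Euler characteristic zero are also understood (see \cite{KW}, \cite{Sch}, \cite{We}).

For a ramified cover the difficulty is that the direct image of $P$ may split into pieces coming from \emph{different} quotients of $A$. This is what happens in {\bf (ii)}. We do not analyze these pieces. Instead, we divide $A$ by the stabilizer of a single component of the branch divisor, and take vanishing cycles along the resulting multiple fibers. This lowers the dimension and does not increase the Euler characteristic. Because of the ramification, it does not decrease the rank. The process can get stuck only at a subvariety of abelian type.

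\subsection{A characterization of hyperbolicity}
For finite morphisms the two theorems have a converse.

\begin{theoremalpha}[Varieties finite over an abelian variety]\label{C}
Let $a:X\to A$ be finite. The following are equivalent:

\noindent (a) $X$ contains no subvariety of abelian type;

\noindent (b) every subvariety of $X$ is of general type;

\noindent (c) $\chi(\omega_F)>0$ for every subvariety $F\subseteq X$;

\noindent (d) $\chi(X,P)>0$ for every nonzero perverse sheaf $P$ on $X$, with coefficients in a given field.
\end{theoremalpha}

The equivalence of (a) and (b) goes back to Kawamata \cite{Ka}. What is new is that they imply (c) and (d).

\subsection{Application to direct images of canonical bundles}
Since Theorem \ref{B} holds for all local systems, it applies to variations of Hodge structure. Together with work of Saito \cite{Sa} and of Pareschi, Popa and Schnell \cite{PPS}, this gives the following.

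\begin{theoremalpha}[Nonvanishing]\label{D}
Let $X$ be $a$-hyperbolic, let $g:W\to X$ be a surjective morphism from a smooth variety, and let $M$ be a torsion line bundle on $W$. Put $h=a\circ g$. If the sheaf $R^ih_*(\omega_W\otimes M)$ is nonzero, then it has a nonzero M-regular direct summand. In particular its Euler characteristic is positive.
\end{theoremalpha}

It follows that, over a hyperbolic base, positivity of $\chi$ passes from the general fiber of a fibration to the total space (Corollary \ref{fibration}).

\section{Euler characteristics of perverse sheaves}

In this section we prove Theorem \ref{B}. Sheaves have coefficients in a fixed field. We use the standard properties of perverse sheaves and vanishing cycles, for which see \cite{Di} and \cite{KS}. The vanishing cycle functor $\phi$ is shifted so that it preserves perversity. With this convention it is the identity for the zero function.

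\subsection{Generalities}
Let $B$ be an abelian variety and $T\subseteq B$ a subvariety. Its conormal variety $\Lambda_T$ lies in $T^*B=B\times H^0(\Omega^1_B)$. The \emph{Gauss degree} $\gdeg T\ge 0$ is the degree of the projection $\Lambda_T\to H^0(\Omega^1_B)$, taken to be zero if this map is not dominant. The next lemma is in \cite{We}. We include the short proof.

\begin{lemma}\label{gauss}
If the stabilizer of $T$ is finite, then $\gdeg T\ge 1$.
\end{lemma}

\begin{proof}
Suppose that the image $\Sigma$ of the projection has codimension $c>0$, and let $(x,\xi)\in\Lambda_T$ be general. The fiber over $\xi$ has dimension $c$. As $\Lambda_T$ is Lagrangian, the tangent space of this fiber at a general point annihilates $T_\xi\Sigma$. By dimension it is the whole annihilator, so it is constant along the fiber. Hence the component of the fiber through $x$ is a translate of a $c$-dimensional abelian subvariety, and it is contained in $T$.

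There are countably many abelian subvarieties $K\subseteq B$, and each set $\{x\in T\>|\>x+K\subseteq T\}$ is closed. Therefore $T+K=T$ for some $K$ of dimension $c$.
\end{proof}

Let $G$ be a complex on $B$, constructible with respect to an algebraic Whitney stratification with connected strata. For a stratum $S$ choose a point $s\in S$, a small normal slice $N$ to $S$ at $s$, and a holomorphic function $u$ on $N$ with $u(s)=0$ and $du(s)$ general. Near $s$, the function $u$ is a submersion on all strata of $N\smallsetminus\{s\}$. The integer
\begin{equation}\label{mult}
n_S(G)=\chi\bigl(\phi_u(G_{|N}[-\dim S])_s\bigr)
\end{equation}
is independent of the choices. It is the multiplicity of $\Lambda_{\overline S}$ in the characteristic cycle of $G$, and it is nonnegative if $G$ is perverse. On an abelian variety Kashiwara's index theorem reads (\cite{FK})
\begin{equation}\label{index}
\chi(B,G)=\sum_S n_S(G)\gdeg\overline S.
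\end{equation}
This is an identity about constructible functions, so the coefficient field plays no role in it. Finite direct images preserve perversity. Therefore
\begin{equation}\label{nonneg}
\chi(Y,P)\ge 0
\end{equation}
for every perverse sheaf $P$ on a scheme $Y$ finite over an abelian variety.

\subsection{Passing to a fiber}\label{fiber}
Let $b:Y\to A$ be a finite morphism and $P$ a perverse sheaf on $Y$. Given an abelian subvariety $K\subseteq A$, let $p:A\to B=A/K$ be the quotient, and put
\[
f=p\circ b:Y\to B.
\]
Choose algebraic Whitney stratifications of $Y$ and $B$ such that $P$ is constructible and $f$ maps each stratum submersively onto a stratum (\cite[Part I, 1.7]{GM}). We may require that a given subvariety of $B$ is a union of strata. The complex $Rf_*P$ is constructible for the stratification of $B$.

For $S,s,N,u$ as above put $Y_N=f^{-1}(N)$, $Y_s=f^{-1}(s)$ and
\[
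Q_s=\phi_{u\circ f}\bigl(P_{|Y_N}[-\dim S]\bigr).
\]

\begin{lemma}\label{monotone}
The complex $Q_s$ is a perverse sheaf on $Y_s$. If $\overline S$ has finite stabilizer in $B$, then
\[
\chi(Y,P)\ge\chi(Y_s,Q_s).
\]
\end{lemma}

\begin{proof}
Near $s$ the slice $N$ is transverse to all strata of $B$. So, near $Y_s$, the space $Y_N$ is cut out by $\dim S$ functions with independent differentials on every stratum of $Y$. It follows that $P_{|Y_N}[-\dim S]$ is perverse, and hence so is $Q_s$. Outside $Y_s$ the function $u\circ f$ is a submersion on all strata of $Y_N$. Thus $Q_s$ is supported on $Y_s$. It is algebraically constructible, since $Y_s$ is projective.

Vanishing cycles commute with proper direct images, so (\ref{mult}) gives
\[
n_S(Rf_*P)=\chi(Y_s,Q_s).
\]
The fiber $Y_s$ is finite over a translate of $K$. Hence, by (\ref{nonneg}), this number is nonnegative, \emph{for every stratum $S$}. So all terms in the formula (\ref{index}) for $\chi(B,Rf_*P)=\chi(Y,P)$ are nonnegative. The inequality now follows from Lemma \ref{gauss}.
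\end{proof}

The main point is that $K$ and $S$ can be chosen so that the rank is not lost. If $F$ is an irreducible component of the space carrying a perverse sheaf $Q$, we write $\rk_FQ$ for the rank of $Q$ on a dense open subset of $F$.

\begin{proposition}\label{step}
Let $Y$ be a normal variety of dimension $n>0$ and $b:Y\to A$ a finite morphism. Assume that $Y$ is not an \'etale cover of a translate of an abelian subvariety. Let $P=\IC_Y(\LL)$, where $\LL$ is a local system of rank $r$ on a smooth dense open set. Let $U\subseteq Y$ be an open set whose complement has codimension at least two.

Then there are a closed subset $Y'\subset Y$ of dimension $m<n$, a perverse sheaf $Q$ on $Y'$, and an $m$-dimensional irreducible component $F$ of $Y'$ meeting $U$, such that
\[
\chi(Y,P)\ge\chi(Y',Q)\qquad\text{and}\qquad \rk_FQ\ge r.
\]
\end{proposition}

\begin{proof}
Put $Z=b(Y)$. In both cases below we take $Y'=Y_s$ and $Q=Q_s$, for a suitable $K$, a suitable stratum $S$, and a general point $s\in S$.

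\smallskip\noindent\emph{Case 1: $Z$ is not a translate of an abelian subvariety.} Let $K$ be the identity component of the stabilizer of $Z$. Then $m=\dim K<n$, and $p(Z)$ has finite stabilizer. Let $S$ be the stratum which is open and dense in $p(Z)$. Lemma \ref{monotone} gives the first inequality.

The slice $N$ meets $p(Z)$ only at $s$. So $Y_N=Y_s$ and $Q_s=P_{|Y_s}[-\dim S]$. For general $s$, each component $F$ of $Y_s$ has dimension $m$, and meets both $U$ and the open set on which $\LL$ is defined. Thus $\rk_FQ_s=r$.

\smallskip\noindent\emph{Case 2: $Z$ is a translate of an abelian subvariety.} We may assume that $Z=A$. The morphism $b$ is not \'etale. By purity of the branch locus there is a prime divisor $R\subset Y$ with ramification index $e\ge 2$. Let $D=b(R)$, and let $K$ be the identity component of the stabilizer of $D$. Then $m=\dim K<n$ and $D=p^{-1}(\overline D)$, where $\overline D\subset B$ is a prime divisor with finite stabilizer. Let $S$ be the stratum which is open and dense in $\overline D$. Again Lemma \ref{monotone} gives the first inequality.

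There is a dense open set $R^\circ\subseteq R\cap U$ whose points $y$ have the following two properties. First, $Y$ is smooth at $y$, and there are analytic coordinates at $y$ and $b(y)$ in which
\[
b(t,x_2,\dots,x_n)=(t^e,x_2,\dots,x_n),
\]
with $R$ and $D$ defined by the vanishing of the first coordinate. Second, near $y$ the local system $\LL$ is defined on the complement of $R$. Denoting by $j$ the inclusion of this complement, we have $P=(j_*\LL)[n]$ near $y$, with $j_*$ not derived.

For general $s\in S$ the set $R\cap Y_s$ has pure dimension $m$, while $(R\smallsetminus R^\circ)\cap Y_s$ has smaller dimension. Let $F$ be a component of $R\cap Y_s$. It meets $R^\circ$, hence $U$. It is a component of $Y_s$, because $Y_s$ is finite over a translate of $K$.

Let $y\in F\cap R^\circ$. The slice $N$ is a disc transverse to $\overline D$, and $u$ is a coordinate on it. So $p^{-1}(N)$ is transverse to $D$, and $u\circ p$ is a reduced equation of $D\cap p^{-1}(N)$. It follows that, near $y$, the space $Y_N$ is smooth, $F$ is the smooth divisor $\{t=0\}$ in it, and $u\circ f$ is $t^e$ times a unit. The Milnor fiber of $u\circ f$ at $y$ has therefore $e$ contractible components, and the nearby cycles of $j_*\LL$ at $y$ have dimension $er$. The stalk $(j_*\LL)_y$ is a subspace of dimension at most $r$, and the vanishing cycles are the quotient. Hence
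\[
\rk_FQ_s\ge er-r\ge r. \qedhere
\]
\end{proof}

\subsection{Theorem \ref{B}}

\begin{remark}\label{normalization}
If $X$ is $a$-hyperbolic, so is its normalization $\nu:X^\nu\to X$. Indeed, let $F\subseteq X^\nu$ be of abelian type, birational to an abelian variety $T$. The induced map $T\to A$ is a morphism and, up to translation, an isogeny onto its image. The function field of $\nu(F)$ lies between those of this image and of $T$. So it is the function field of a quotient of $T$ by a finite subgroup, and $\nu(F)$ is of abelian type.
\end{remark}

\begin{proof}[Proof of Theorem \ref{B}]
We use induction on $n=\dim X$. For $n=0$ there is equality. Let $n>0$. By Remark \ref{normalization} we may assume that $X$ is normal. Then there is a birational morphism $\pi:X\to Y$ over $A$. It is an isomorphism over an open set $U\subseteq Y$ whose complement has codimension at least two.

Both $\chi$ and $\rk$ are additive on exact sequences of perverse sheaves. By (\ref{nonneg}) we may assume that $P$ is simple with support $Y$, that is, $P=\IC_Y(\LL)$. The variety $X$ itself is not of abelian type, so Proposition \ref{step} applies. Let $Y',Q,F$ be as in that proposition.

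Let $\IC_F(\LL_1),\dots,\IC_F(\LL_l)$ be the composition factors of $Q$ with support $F$, listed with multiplicity. Their ranks add up to $\rk_FQ$. The other composition factors have nonnegative Euler characteristic, by (\ref{nonneg}).

Let $F'\subset X$ be the closure of $\pi^{-1}(F\cap U)$. It is birational to $F$, so $a_{|F'}$ is generically finite, and the finite model of $F'$ is the normalization $F^\nu$ of $F$. As a subvariety of $X$, the variety $F'$ is $a$-hyperbolic. Moreover $\IC_F(\LL_i)$ is the direct image of $\IC_{F^\nu}(\LL_i)$. By induction its Euler characteristic is at least $\rk\LL_i$. Therefore
\[
\chi(Y,P)\ge\chi(Y',Q)\ge\sum_i\chi(F,\IC_F(\LL_i))\ge\rk_FQ\ge\rk P.\qedhere
\]
\end{proof}

Note that the sheaves live on $Y$, while the hypothesis is used on $X$. We never need $Y$ to be hyperbolic.

\section{Relationship with generic vanishing}

From now on sheaves have complex coefficients, unless otherwise stated.

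\subsection{Recap on GV sheaves}
We write $P_\alpha$ for the line bundle given by $\alpha\in\Pic A$, and also for its pullbacks. For a coherent sheaf $\F$ on $A$ put
\[
V^i(\F)=\{\alpha\in\Pic A\>|\>H^i(A,\F\otimes P_\alpha)\ne0\}.
\]
The sheaf $\F$ is \emph{GV} if $\codim V^i(\F)\ge i$ for all $i>0$, and \emph{M-regular} if these inequalities are strict. Direct summands of GV sheaves are GV. For a GV sheaf, $\chi(\F)$ is the generic, hence the minimal, value of $h^0(\F\otimes P_\alpha)$. We use the following results.

\noindent (GV1) If $\F$ is a nonzero GV sheaf, then $V^0(\F)$ is nonempty, and each component of $V^0(\F)$ of codimension $k$ is contained in $V^k(\F)$ (\cite{Ha}, \cite[Proposition 3.15]{PP}). In particular a nonzero M-regular sheaf has positive Euler characteristic.

\noindent (GV2) Let $f:W\to B$ be a morphism from a smooth variety to an abelian variety, and $M$ a torsion line bundle on $W$. Then the sheaves $R^if_*(\omega_W\otimes M)$ are GV (\cite{Ha}, \cite[Theorem 2.2]{HP}), and they are torsion free on $f(W)$ (\cite{Ko1}, applied to an \'etale cover trivializing $M$).

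\noindent (GV3) If moreover $f$ is generically finite, the components of the loci $V^k(f_*\omega_W)$ are torsion translates of abelian subvarieties (\cite{GL2}, \cite{Si}).

\subsection{The basic relation}
The next statement can also be extracted from \cite{PPS}. We give a proof without Hodge modules. It is an equivariant version of arguments of \cite{EL} and \cite[Theorem 3.1]{CDJ}.

\begin{proposition}\label{bridge}
Let $a:X\to A$ be generically finite, with finite model $Y$. If $\chi(\omega_X)=0$, then $\chi(Y,\IC_Y)=0$.
\end{proposition}

\begin{proof}
We may assume that $X$ is smooth. Put $Z=a(X)$. Let $\Gamma$ be the Galois group of the Galois closure of $\C(X)/\C(Z)$, and let $H\subseteq\Gamma$ be the subgroup fixing $\C(X)$. Choose a smooth model $X'$ of the Galois closure on which $\Gamma$ acts, with a $\Gamma$-invariant morphism $a':X'\to A$. Let $Z^\circ\subseteq Z$ be a smooth dense open set over which $a$ and $a'$ are finite and \'etale.

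For an irreducible representation $\rho$ of $\Gamma$ define
\[
\F_\rho=\Hom_\Gamma(\rho,a'_*\omega_{X'}),\qquad
\E_\rho=\Hom_\Gamma(\rho,a'_*\C)_{|Z^\circ}.
\]
Then $\F_\rho$ is a nonzero GV sheaf, and $\E_\rho$ is an irreducible local system with dual $\E_{\rho^\vee}$. Holomorphic forms of top degree are characterized by local square integrability, so $a_*\omega_X=(a'_*\omega_{X'})^H$. With $m_\rho=\dim\rho^H$ we get
\[
a_*\omega_X=\bigoplus_\rho\F_\rho^{\oplus m_\rho},\qquad
(a_*\C)_{|Z^\circ}=\bigoplus_\rho\E_\rho^{\oplus m_\rho}.
\]
The higher direct images of $\omega_X$ vanish by (GV2), and $Y\to Z$ is finite. Hence
\[
\chi(\omega_X)=\sum_\rho m_\rho\,\chi(\F_\rho),\qquad
\chi(Y,\IC_Y)=\sum_\rho m_\rho\,\chi(Z,\IC_Z(\E_\rho)).
\]
The terms of the first sum are nonnegative. So it suffices to show that $\chi(\F_\rho)=0$ implies $\chi(Z,\IC_Z(\E_\rho))=0$.

Assume that $\chi(\F_\rho)=0$. By (GV1), the locus $V^0(\F_\rho)$ has a component of some codimension $k\ge1$, and this component lies in $V^k(\F_\rho)$. Since $a'_*\omega_{X'}$ is GV, it is a component of $V^k(a'_*\omega_{X'})$. By (GV3) it has the form $\alpha+p^*\Pic B$, where $\alpha$ is a torsion point and $p:A\to B$ is the quotient by an abelian subvariety $K$ of dimension $k$. Put $f=p\circ a'$. For general $\beta\in\Pic B$, the Leray spectral sequence and (GV2) give a $\Gamma$-equivariant isomorphism
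\[
H^k(X',\omega_{X'}\otimes P_\alpha\otimes P_\beta)\cong
H^0(B,R^kf_*(\omega_{X'}\otimes P_\alpha)\otimes P_\beta).
\]
The representation $\rho$ occurs on the left. So it occurs in the sheaf $R^kf_*(\omega_{X'}\otimes P_\alpha)$, which is torsion free on $p(Z)$. Therefore, for general $s\in p(Z)$, it occurs in
\[
H^k(X'_s,\omega_{X'_s}\otimes P_\alpha).
\]
The fiber $X'_s$ is smooth, possibly disconnected, of pure dimension $\dim Z-\dim p(Z)\le k$. Hence its dimension is $k$, and $Z=p^{-1}(p(Z))$. By Serre duality $\rho^\vee$ occurs in $H^0(X'_s,P_\alpha^{-1})$.

Write $P_\alpha^{-1}=L\otimes\OO_A$, where $L$ is a local system of rank one with finite monodromy. On the compact manifold $X'_s$ all holomorphic sections of this bundle are flat. Thus $\E_{\rho^\vee}\otimes L$ has a nonzero section on $Z^\circ\cap p^{-1}(s)$.

After shrinking $Z^\circ$, we may assume that $p:Z^\circ\to p(Z^\circ)$ is a topological fiber bundle over a smooth open subset of $p(Z)$. Its fibers are connected, being Zariski open in translates of $K$. So $p^*p_*(\E_{\rho^\vee}\otimes L)$ is a nonzero local subsystem of $\E_{\rho^\vee}\otimes L$, and by irreducibility the two are equal. Dualizing, $\E_\rho\cong p^*\mathcal N\otimes L$ for a local system $\mathcal N$ on $p(Z^\circ)$. Since $p:Z\to p(Z)$ is smooth,
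\[
\IC_Z(\E_\rho)\cong p^*\IC_{p(Z)}(\mathcal N)[k]\otimes L.
\]
The fibers of $p$ are tori of positive dimension, so this complex has Euler characteristic zero.
\end{proof}

\subsection{Theorems \ref{A} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{A}]
If $X$ is $a$-hyperbolic, Theorem \ref{B} gives $\chi(Y,\IC_Y)\ge1$. By Proposition \ref{bridge}, $\chi(\omega_X)$ is nonzero, hence positive. A subvariety of abelian type is not of general type, and it contains nonconstant entire curves. This gives (a) and (b). The varieties in (c) are Brody hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Condition (a) passes to subvarieties, so it implies (c) by Theorem \ref{A}. A variety of maximal Albanese dimension with $\chi(\omega)>0$ is of general type (see \cite[\S2.1]{CDJ}). So (c) implies (b), and (b) clearly implies (a).

A simple perverse sheaf on $X$ has the form $\IC_F(\LL)$. It is the direct image of $\IC_{F^\nu}(\LL)$, and $F^\nu$ is the finite model of $F$. Hence (a) implies (d), by Theorem \ref{B} and additivity. Conversely, let $F\subseteq X$ be of abelian type. As $a$ is finite, the normalization $\nu:F^\nu\to F$ is an abelian variety (see Remark \ref{normalization}). The direct image under $\nu$ of the constant sheaf, shifted by $\dim F$, is a nonzero perverse sheaf with Euler characteristic zero.
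\end{proof}

\begin{example}[Twelve elliptic curves suffice]\label{twelve}
Let $E_1,E_2,E_3$ be pairwise non-isogenous elliptic curves. Let $C_i\to E_i$ be a double cover branched at two points, with involution $\sigma_i$. The threefold of Ein and Lazarsfeld is
\[
X=(C_1\times C_2\times C_3)/\langle(\sigma_1,\sigma_2,\sigma_3)\rangle .
\]
It is finite over $A=E_1\times E_2\times E_3$, it is of general type, and $\chi(\omega_X)=0$ (\cite[Example 1.13]{EL}).

The abelian subvarieties of $A$ are products of some of the $E_i$. A subvariety of abelian type is a component of the preimage of a translate of one of them. The preimage of a translate of $E_1\times E_2$ is $C_1\times C_2$ or $(C_1\times C_2)/\langle(\sigma_1,\sigma_2)\rangle$, and both are of general type. The components of the preimage of $E_1\times\{(x_2,x_3)\}$ are copies of $C_1$, unless $x_2$ and $x_3$ are both branch points. In those four cases the preimage is $E_1$. By symmetry, the subvarieties of abelian type of $X$ are exactly twelve elliptic curves.
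\end{example}

\section{Applications to direct images of canonical bundles}

\subsection{Theorem \ref{D}}
Let $Z\subseteq A$ be a subvariety, and let $\V$ be a polarizable complex variation of Hodge structure on a smooth dense open subset of $Z$. We only consider direct summands of variations of geometric origin. Let $S(\V)$ be the lowest nonzero piece of the Hodge filtration of the associated Hodge module with strict support $Z$. It is a nonzero coherent sheaf on $Z$, extending the tensor product of the canonical bundle with the smallest nonzero Hodge bundle of $\V$. We use two results.

\noindent (H1) Let $h:W\to Z$ be surjective of relative dimension $d$, with $W$ smooth. Let $M$ be a torsion line bundle on $W$ and $\C_M$ the corresponding unitary local system. Over a dense open set write $R^{d+i}h_*\C_M=\bigoplus_j\V_j$, a sum of simple variations. Then $R^ih_*(\omega_W\otimes M)$ is the direct sum of the sheaves $S(\V_j)$ with $\V_j^{d,i}\ne0$. This is Saito's theorem \cite{Sa}, applied to an \'etale cover trivializing $M$. See \cite{PPS} for complex coefficients.

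\noindent (H2) If $\V$ is simple and $\chi(Z,\IC_Z(\V))>0$, then $S(\V)$ is M-regular. This is shown in the proof of \cite[Theorem D]{PPS}, using \cite{Sch}.

\begin{proof}[Proof of Theorem \ref{D}]
Put $Z=a(X)$ and $d=\dim W-\dim X$. Choose a smooth dense open set $Z^\circ\subseteq Z$ such that $X^\circ=a^{-1}(Z^\circ)$ is finite and \'etale over $Z^\circ$, and $g$ is smooth over $X^\circ$. We identify $X^\circ$ with an open subset of the finite model $Y$. Over $Z^\circ$ we have
\[
R^{d+i}h_*\C_M=a_*R^{d+i}g_*\C_M.
\]
By hypothesis and (H1) this variation has a nonzero part of type $(d,i)$. So $R^{d+i}g_*\C_M$ has a simple summand $\U$ with $\U^{d,i}\ne0$. Theorem \ref{B} gives
\[
\chi(Z,\IC_Z(a_*\U))=\chi(Y,\IC_Y(\U))>0.
\]
Hence some simple summand $\V$ of $a_*\U$ satisfies $\chi(Z,\IC_Z(\V))>0$. By adjunction there is a nonzero morphism of variations $a^*\V\to\U$. It is surjective because $\U$ is simple, so $\V^{d,i}\ne0$.

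By (H1) and (H2), $S(\V)$ is a nonzero M-regular direct summand of $R^ih_*(\omega_W\otimes M)$. Its Euler characteristic is positive by (GV1). That of the complementary summand is nonnegative by (GV2).
\end{proof}

\subsection{Fibrations}
The following consequence gives Koll\'ar's conjecture also for many varieties which are not hyperbolic. When the base is a curve it is due to Hacon and Pardini \cite{HP}.

\begin{corollary}\label{fibration}
Let $W$ be a smooth variety of maximal Albanese dimension, and let $g:W\to X$ be a surjective morphism with connected fibers onto an $a$-hyperbolic variety. If the general fiber $F$ satisfies $\chi(\omega_F)>0$, then $\chi(\omega_W)>0$.
\end{corollary}

\begin{proof}
Let $M\in\Pic W$ be a torsion point. The fiber $F$ has maximal Albanese dimension, so $h^0(F,\omega_F\otimes M)\ge\chi(\omega_F)>0$. Thus $h_*(\omega_W\otimes M)\ne0$, where $h=a\circ g$. By (GV2) and Theorem \ref{D},
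\[
h^0(W,\omega_W\otimes M)\ge\chi\bigl(h_*(\omega_W\otimes M)\bigr)>0.
\]
Torsion points are dense in $\Pic W$, and the generic value of the left hand side is $\chi(\omega_W)$.
\end{proof}

\begin{remark}
In Corollary \ref{fibration} it is not enough to assume that $\chi(\omega_X)>0$. A resolution of the threefold of Example \ref{twelve} is fibered in curves of genus two over the surface $(C_1\times C_2)/\langle(\sigma_1,\sigma_2)\rangle$, which has $\chi(\omega)=1$.
\end{remark}

\begin{thebibliography}{CDJ}

\bibitem[CDJ]{CDJ} J.~A. Chen, O.~Debarre and Z.~Jiang, \emph{Varieties with vanishing holomorphic Euler characteristic}, J. Reine Angew. Math. \textbf{691} (2014), 203--227. arXiv:1105.3418.

\bibitem[CJ]{CJ} J.~A. Chen and Z.~Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. \textbf{736} (2018), 225--253. Preprint version: \emph{Varieties with vanishing holomorphic Euler characteristic II}, arXiv:1311.4316.

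\bibitem[De]{De} O.~Debarre, \emph{On coverings of simple abelian varieties}, Bull. Soc. Math. France \textbf{134} (2006), 253--260.

\bibitem[Di]{Di} A.~Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem[FK]{FK} J.~Franecki and M.~Kapranov, \emph{The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GL1]{GL1} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

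\bibitem[GL2]{GL2} M.~Green and R.~Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[Gr]{Gr} M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem[Ha]{Ha} C.~D. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. \textbf{575} (2004), 173--187.

\bibitem[HP]{HP} C.~D. Hacon and R.~Pardini, \emph{Birational characterization of products of curves of genus 2}, Math. Res. Lett. \textbf{12} (2005), 129--140.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Ko1]{Ko1} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

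\bibitem[Ko2]{Ko2} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[KW]{KW} T.~Kr\"amer and R.~Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. \textbf{24} (2015), 531--568.

\bibitem[PP]{PP} G.~Pareschi and M.~Popa, \emph{GV-sheaves, Fourier-Mukai transform, and generic vanishing}, Amer. J. Math. \textbf{133} (2011), 235--271.

\bibitem[PPS]{PPS} G.~Pareschi, M.~Popa and C.~Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. \textbf{21} (2017), 2419--2460.

\bibitem[Sa]{Sa} M.~Saito, \emph{On Koll\'ar's conjecture}, in: Several complex variables and complex geometry, Proc. Sympos. Pure Math. \textbf{52}, Part 2, Amer. Math. Soc., 1991, 509--517.

\bibitem[Sch]{Sch} C.~Schnell, \emph{Holonomic D-modules on abelian varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 1--55.

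\bibitem[Si]{Si} C.~Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 361--401.

\bibitem[We]{We} R.~Weissauer, \emph{On subvarieties of abelian varieties with degenerate Gauss mapping}, preprint, 2011.

\end{thebibliography}

\end{document}
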